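# Capacity Region of Multiple Access Channels with States Known at the Encoders: A Dichotomy Between Single-Letter and Uncomputable Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state-dependent multiaccess model specifies which messages each encoder knows, and whether it learns the i.i.d. state noncausally, causally, strictly causally or not at all. For any number of encoders, we determine exactly which of these models have a computable capacity region. Call a model *regular* if every message missed by some informed encoder is known to all the noncausal encoders and to no other encoder. For every regular model we give a single-letter capacity region, which can be evaluated to any accuracy. For every other model we prove that no algorithm approximates the capacity region, which excludes any finite-letter formula with computable alphabet bounds. The uncomputable models include all models with one independent message per encoder, at least two encoders and at least one informed encoder. They also include the cooperative channel with degraded message sets whose two encoders both know the state noncausally. The proof constructs channels on which a prescribed rate can be attained only if a helper forwards the state along hidden permutations of time.

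## I. Introduction

The capacity of a single-user channel with i.i.d. states was found by Shannon [1] for a causally informed encoder, and by Gel'fand and Pinsker [2] for a noncausally informed one. The multiple access channel (MAC) without states is solved for arbitrary assignments of messages to encoders [3], [4]. The combination of the two problems has been treated one model at a time.

Somekh-Baruch, Shamai and Verdú [5] solved the two-user MAC in which one encoder knows both messages and the state, and the other knows only the common message. Zaidi, Piantanida and Shamai [6] solved the model in which the second encoder also learns the state strictly causally. For several neighboring models, the literature provides bounds that meet only for special channels. These include independent messages with one noncausal encoder [7], a noncausal encoder that knows only the common message [8], independent messages with causal or strictly causal states [9], and degraded message sets with strictly causal states at both encoders [10]. The problem of Ahlswede and Han [11], in which a helper describes the state to the decoder, belongs to the same family.

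Some capacity problems are now known to be algorithmically unsolvable. Li [12] proved this for network coding, Wydaeghe [13] for Gaussian networks, and Xiao [14] for quantum capacity. Peng, as reported in [13], proved it for general relay channels and one-sided interference channels. These statements do not decide the models above, in which there is a single receiver and no encoder observes the signal of another. Moreover, by [6], any such result for these models has to be sensitive to the timing of the state information.

### A. Studied Model

We study all these models together. There are $K$ encoders, finitely many independent messages, one i.i.d. state sequence and one decoder. Each encoder knows a subset of the messages and has one of four modes of access to the state. We call this specification an *architecture*. The architecture is held fixed, and the channel ranges over all finite alphabets.

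### B. Main Contributions

A simple combinatorial condition, regularity, divides the architectures into two classes.

Theorem 1 gives the capacity region of every regular architecture. Its proof extends the coding scheme and converse of [6].

Theorem 2, the main part of the work, shows that the capacity region of every other architecture is uncomputable. The model of [6] therefore lies on the boundary of what can be solved. Making its noncausal encoder causal, or its strictly causal encoder noncausal, leads to an uncomputable region.

The reduction starts from the undecidability of permutation tests, due to Bowen, Chapman, Lubotzky and Vidick [15], [16]. From Xiao [14] we take the encoding of a test by local tables, random identifiers and a proper coloring. The permutations are extracted in [14] by sampling weak quantum signals. The mechanism here is different: the tables determine the *lengths* of pieces of the state that a helper must forward. Two further devices prevent a causal or noncausal sender from using the state to bypass the helper.

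### C. Outline and Notation

Section II defines the model. Sections III and IV treat regular and irregular architectures, and Section V concludes. The longer proofs are in the appendices.

Logarithms are binary and $h_2$ is the binary entropy. We write $[i:j]=\{i,\dots,j\}$, $z^+=\max(z,0)$ and $R_{\mathcal J}=\sum_{j\in\mathcal J}R_j$. For binary strings, $\bar x$ is the complement and $\Delta$ is the Hamming distance. Given weights $a$, we put $\Delta_a(x,\tilde x)=\sum_i a_i\mathbf 1\{x_i\ne\tilde x_i\}$.

## II. System Model and Definitions

A channel consists of a state law $P_S$ and a memoryless transition law $P_{Y|X_1,\dots,X_K,S}$ on finite alphabets. The messages $W_j$, $j\in\mathcal M$, are uniform, mutually independent, and independent of the i.i.d. sequence $S^n$.

**Definition 1.** An *architecture* assigns to each encoder $k$ a possibly empty set $\mathcal M_k\subseteq\mathcal M$ and a mode $\tau_k\in\{\mathsf N,\mathsf{SC},\mathsf C,\mathsf{NC}\}$, with $\bigcup_k\mathcal M_k=\mathcal M$. In a code of length $n$, the input $X_{k,i}$ is a function of $W_{\mathcal M_k}$ and of, respectively, no state, $S^{i-1}$, $S^i$ or $S^n$. An encoder is *informed* if $\tau_k\ne\mathsf N$.

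The decoder estimates all messages from $Y^n$. The capacity region is the closure of the set of rate tuples attainable with vanishing average error probability.

We call the capacity region of an architecture *computable* if one algorithm, given a channel with rational probabilities, rational weights $\lambda_j\ge0$ and a rational $\epsilon>0$, finds the maximum of $\sum_j\lambda_jR_j$ over the region to within $\epsilon$.

**Definition 2.** An architecture is *regular* if, whenever an informed encoder $h$ misses a message known to an encoder $k$, we have
$$\tau_k=\mathsf{NC}\quad\text{and}\quad\tau_h\ne\mathsf{NC}.$$
Otherwise it is *irregular*.

## III. Regular Architectures

Let $\mathcal M_c$ be the set of messages known to every informed encoder, and let $\mathcal M_p=\mathcal M\setminus\mathcal M_c$. In a regular architecture the noncausal encoders know all messages, and no other encoder knows a message of $\mathcal M_p$. Write $R_p=R_{\mathcal M_p}$.

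Let $\mathcal P$ be the collection of joint laws of finite random variables $Q$, $T=(T_j)_{j\in\mathcal M_c}$, $T_0,U,V,S,X_1,\dots,X_K,Y$ with the following properties.

1. The $T_j$, $j\in\mathcal M_c$, are independent given $Q$, and $S\sim P_S$ is independent of $(Q,T,T_0)$.
2. $X_k$ is a function of $(Q,T_{\mathcal M_k})$ if $\tau_k=\mathsf N$, of $(Q,T,T_0)$ if $\tau_k=\mathsf{SC}$, and of $(Q,T,T_0,S)$ if $\tau_k=\mathsf C$. It is unrestricted if $\tau_k=\mathsf{NC}$.
3. Given all the other variables, $Y$ follows the channel law.

Define $\mathcal C$ as the closure of the set of nonnegative rate tuples that satisfy, for some law in $\mathcal P$ and all $\mathcal J\subseteq\mathcal M_c$,
$$R_p\le\big[I(U;Y|V,T_0,T,Q)-I(U;S|V,T_0,T,Q)\big]^+,\tag{1}$$
$$R_{\mathcal J}+R_p\le\big[I(T_{\mathcal J},T_0,U,V;Y|T_{\mathcal M_c\setminus\mathcal J},Q)-I(U,V;S|T_0,T,Q)\big]^+.\tag{2}$$

**Proposition 1.** Let $\mathcal X=\prod_k\mathcal X_k$. It suffices to take
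$$|\mathcal Q|\le2^{|\mathcal M_c|}+2,\qquad|\mathcal T_0|\le|\mathcal Y|+2,\qquad|\mathcal U|,|\mathcal V|\le|\mathcal S||\mathcal X|+2.$$
At a loss of at most $\epsilon$ in each bound, the remaining alphabets $\mathcal T_j$ can be limited to a size computable from $\epsilon$ and the channel alphabets. Hence $\mathcal C$ is computable.

**Proof:** See Appendix A.

**Theorem 1.** The capacity region of every regular architecture is $\mathcal C$.

**Proof:** The coding scheme is given below. The error analysis and the converse are in Appendix B.

*Remark 1.* For the model of [6], taking $Q,T$ constant and $T_0=X_2$ gives the bounds found there. As in [6], the scheme follows noisy network coding [17]. The same messages are sent in all blocks, and the compression indices are not decoded uniquely.

**Codebook Generation:** Fix a law in $\mathcal P$ and rates $\hat R>I(V;S|T_0,T,Q)$ and $R'>I(U;S|V,T_0,T,Q)$. There are $B$ blocks of length $n$, and message $j$ has $nBR_j$ bits. Write $w_c,w_p$ for the two groups of messages. Independently for each block, generate by superposition
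$$\mathbf q,\quad\mathbf t_j(w_j),\quad\mathbf t_0(w_c,z'),\quad\mathbf v(w_c,z',z),\quad\mathbf u(w_c,z',z,w_p,l),$$
where $z,z'\in[1:2^{n\hat R}]$ and $l\in[1:2^{nR'}]$.

**Encoding:** Put $z_0=1$. In block $i$, let $z_i$ be the first index for which $\mathbf v(w_c,z_{i-1},z_i)$ is jointly typical with its parent codewords and the state of the block. Choose $l_i$ for $\mathbf u$ in the same way.

Every informed encoder can compute $z_{i-1}$ before block $i$ begins, and the noncausal encoders can also compute $z_i,l_i$. The encoders that are not noncausal apply the functions in item 2 letter by letter. The noncausal inputs are drawn jointly and memorylessly from their conditional law, using randomness that is fixed as part of the code.

**Decoding:** The decoder finds the unique message tuple for which some $z^B,l^B$ make the codewords jointly typical with the output in every block.

## IV. Irregular Architectures

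### A. Uncomputability of the Capacity Region

**Theorem 2.** Every irregular architecture has a message $j$ such that no algorithm, given a rational channel and a rational $\epsilon>0$, finds the largest achievable $R_j$ to within $\epsilon$.

**Corollary 1.** The capacity region of an architecture is computable if and only if the architecture is regular.

Choose encoders $k,h$ and a message $j$ that violate Definition 2, and give all other encoders one-letter alphabets. The other messages cannot increase $R_j$, because they can be fixed at the values with the smallest conditional error probability.

What remains is a *sender* with input $X_1$ and message $W$, and an informed *helper* with input $X_2$ and no message. Either the sender is not noncausal, or the helper is noncausal. We construct one family of channels for each case.

A *core* consists of a state law and two functions $\Phi,\Psi$ of $(X_1,X_2,S)$. For large $p$, embed the range of $\Psi$ in $\mathbb F_{2^p}$, give the sender an additional input $X_0\in\mathbb F_{2^p}$, and let
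$$Y=(\Phi,\ \Gamma,\ X_0+\Gamma\Psi).\tag{3}$$
Here $\Gamma$ is uniform on $\mathbb F_{2^p}$. It is channel noise, unknown to both encoders. Thus $\Psi$ is interference that even an informed sender cannot subtract in advance.

Let $C_p$ be the capacity of (3). Let $F^*$ be the supremum of $F_n/n$ over all $n$, message sets and encoders of the given modes, where
$$F_n=H(\Phi^n)-H(\Phi^n,\Psi^n|W).\tag{4}$$
Since $W$ is independent of $S^n$ and $(W,S^n)$ determines $\Phi^n$, we also have
$$F_n=H(\Phi^n|S^n)-I(W;S^n|\Phi^n)-H(\Psi^n|\Phi^n,W).\tag{5}$$

**Lemma 1.** For every admissible helper and every $X_1^n$ independent of $S^n$,
$$C_p\ge p+\tfrac1n\big[H(\Phi^n)-H(\Phi^n,\Psi^n|X_1^n)\big].$$
Moreover, $\limsup_{p\to\infty}(C_p-p)\le F^*$.

**Proof:** See Appendix C.

### B. Permutation Tests

A *test* consists of a set $\mathcal F$ of $L$ words in the free group on generators $s\in[1:d]$, and a family $\mathcal A$ of subsets of $\mathcal F$. An *action* is a tuple of permutations $\sigma_s$ of a nonempty finite set, extended to words by $\sigma_{ww'}=\sigma_w\sigma_{w'}$. A point $v$ *passes* if $\{w\in\mathcal F:\sigma_wv=v\}\in\mathcal A$. An action is *perfect* if all points pass. The test *has a gap* if, for some $\gamma_0>0$, at least a fraction $\gamma_0$ of the points fail in every action.

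**Fact 1** ([15, Thms. 7.3, 7.4], [16, Thm. 2.31]). From a Turing machine one can compute a test that has a perfect action if the machine halts, and has a gap otherwise.

This is the formulation in [14, Prop. 2], with the random challenges replaced by their conjunction.

*Configurations.* Let $\mathcal B$ be a ball in the free group, centered at the identity $e$ and containing $\mathcal F$. A *label* consists of an identifier in $\{0,1\}^\ell$ and a color in $[1:2L+1]$. Let $\Omega$ be the set of labelings $\omega$ of $\mathcal B$ such that $\{w\in\mathcal F:\omega(w)=\omega(e)\}\in\mathcal A$. Let $\kappa(\omega)$ be the identifier in $\omega(e)$. Define the *tables* $f_0(\omega)=f'_0(\omega)=\omega$ and, for $s\in[1:d]$,
$$f_s(\omega)=(\omega(w))_{w:\,w,ws\in\mathcal B},\qquad f'_s(\omega)=(\omega(ws))_{w:\,w,ws\in\mathcal B}.$$

Given a perfect action, join $v$ to each $\sigma_wv\ne v$ with $w\in\mathcal F$. This graph has degree at most $2L$, so we can color it properly. Draw independent uniform identifiers, and let $\omega_v(w)$ be the label of $\sigma_wv$. Then $\omega_v\in\Omega$ and, with $\sigma_0$ the identity,
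$$f'_s(\omega_v)=f_s(\omega_{\sigma_sv}),\qquad s\in[0:d].\tag{6}$$
We call $(\omega_v)$ an *honest family*. If $\Omega$ is empty there is no perfect action, so we assume below that it is nonempty.

*Links and weights.* Fix an integer $r\ge1$ and a number $\eta\le1/4$ whose inverse is a positive integer. A *link* is a triple in $[0:d]\times\{+,-\}\times[1:r]$, and its first entry is its *type*. There are $J=2(d+1)r$ links.

Number the pairs (type, table) injectively by integers $\langle s,f\rangle\in[1:\Lambda]$, and put $a_0=\Lambda/\eta$. Given $\omega,\omega'\in\Omega$, a link of type $s$ and sign $\pm$ has the two weights
$$a=a_0\pm\langle s,f_s(\omega)\rangle,\qquad a'=a_0\pm\langle s,f'_s(\omega')\rangle.\tag{7}$$
All weights lie in $[(1-\eta)a_0,(1+\eta)a_0]$. Equal weights imply equal type, sign and table. Each of the two sets of weights sums to $M=Ja_0$.

*Selections.* Each link has $2a_0$ *units*, and each unit has two *positions*, $0$ and $1$. Under $\omega$, the first $a$ units of a link are *active*. For $x\in\{0,1\}^J$, let $A(\omega,x)$ contain one position from each active unit, namely the one named by the bit of $x$ on that link. Define $A'(\omega',x')$ in the same way from the weights $a'$.

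Both sets have exactly $M$ elements. For an array $Z$ indexed by positions, $Z_A$ is the concatenation of the selected entries in a fixed order of the units.

### C. A Sender That Is Not Noncausal

Core A has further integer parameters $m$ and $b$. Put $\Sigma=\Omega\times\{0,1\}^m$.

- The state is a uniform pair $(h,Z)$. Here $h$ is a function $\Sigma\to\{0,1\}^J$, and $Z$ holds $b$ bits at each position.
- The helper inputs a pair $(h',Z')$ from the same alphabet.
- The sender inputs $u=(\omega,\nu)\in\Sigma$, $\omega'\in\Omega$ and $u'_0,\dots,u'_d\in\Sigma$.

Let $x=h(u)$, and let $x'$ agree with $h'(u'_s)$ on the links of type $s$. Set
$$T=Z_{A(\omega,x)},\quad P=Z'_{A'(\omega',x')},\qquad\Phi=(\kappa(\omega),\nu,P),\quad\Psi=(u,T).$$
The threshold of this core is $F_0=\ell+m$.

**Proposition 2.** Suppose the helper is informed and the sender is not noncausal. If the test has a perfect action, then $C_p\ge p+F_0$ for all parameters of Core A. If it has a gap, then $F^*<F_0$ for some parameters.

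**Proof:** The second claim is proved in Appendix E. For the first, take $B$ blocks, each indexed by the points of the action. Use independent honest families and independent uniform $\nu$.

At letter $v$ of block $i+1$, the sender sets $\omega'=\omega_{i,v}$ and $u'_s=u_{i,\sigma_sv}$. The helper copies the type-$s$ part of $(h,Z)$ from letter $\sigma_sv$ of block $i$, which it can do strictly causally. In block 1 it sends zeros.

By (6) and (7), the strings $P$ of block $i+1$ are a rearrangement of the strings $T$ of block $i$. Given the sender's inputs, the latter are uniform. Lemma 1 gives $C_p\ge p+\ell+m-Mb/B$. Let $B\to\infty$. ∎

### D. A Noncausal Helper

Core B has one further integer parameter $b$.

- The state is a uniform pair $(Z,E)$. The array $Z$ holds $4b$ bits at each position, and $E$ holds $b$ bits at each unit. We write $Z_u\in\mathbb F_2^{8b}$ for the two entries of unit $u$.
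- The helper inputs a pair $(Z',E')$ from the same alphabet.
- The sender inputs $\omega,\omega'\in\Omega$, $x,x'\in\{0,1\}^J$, and two matrices $G_u,G'_u\in\mathbb F_2^{b\times8b}$ for each unit.

Set
$$P=Z'_{A(\omega,x)},\qquad Q=(E'_u+G_uZ_u)_{u\text{ active under }\omega'},$$
$$T=Z_{A'(\omega',x')},\qquad Q'=(E_u+G'_uZ'_u)_{u\text{ active under }\omega},$$
$$\Phi=(\omega,\omega',x,G,P,Q),\qquad\Psi=(G',T,Q').$$
The threshold is $F_0=\ell+J+g$, where $g$ is the number of bits in $G$.

**Proposition 3.** Suppose the helper is noncausal, and let the sender have any mode. If the test has a perfect action, then $C_p\ge p+F_0$ for all parameters of Core B. If it has a gap, then $F^*<F_0$ for some parameters.

**Proof:** The second claim is proved in Appendix F. For the first, use one block with an honest family, $\omega'_v=\omega_v$, and independent uniform $x,G$. On links and units of type $s$, put
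$$x'_v=x_{\sigma_sv},\qquad G'_{\sigma_sv}=G_v,\qquad Z'_{\sigma_sv}=Z_v,\qquad E'_v=E_{\sigma_sv}.$$
Over the block, $T$ is a rearrangement of $P$, and $Q'$ is a rearrangement of $Q$. Hence $H(\Psi^n|\Phi^n,X_1^n)=0$. Also $I(X_1^n;\Phi^n)\ge nF_0$, since $\Phi^n$ reveals the identifiers, $x$ and $G$. Apply Lemma 1. ∎

**Proof of Theorem 2:** Suppose an approximation algorithm exists. Given a machine, compute its test from Fact 1. Enumerate all parameters of the appropriate core, all $p$ and all accuracies. Stop when $\Omega$ is found to be empty or the algorithm certifies $C_p<p+F_0$.

If the machine halts, the search never stops, by the first claims of Propositions 2 and 3. Otherwise it stops, by their second claims and Lemma 1. The nonhalting machines would then be recursively enumerable, which is false. ∎

*Remark 2.* The model of [6] escapes both constructions. The converse for Core A needs the sender to choose $u$ before seeing $h$, which we show that a nearly optimal causal sender must do. The direct part for Core B exchanges $Z$ and $E$ between two letters in opposite directions, which needs a noncausal helper.

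### E. Example: Two Encoders

| Message sets | Pairs $(\tau_1,\tau_2)$ with a computable capacity region |
|---|---|
| Both encoders know every message | all 16 pairs |
| Encoder 1 knows every message, Encoder 2 does not | $(\tau_1,\mathsf N)$ for any $\tau_1$; $(\mathsf{NC},\mathsf{SC})$; $(\mathsf{NC},\mathsf C)$ |
| Each encoder misses a message | $(\mathsf N,\mathsf N)$ only |

Theorem 1 gives the region in these 23 cases. The other 25 cases are uncomputable, and they include the general models of [7]–[10].

## V. Conclusions

For multiaccess channels with one i.i.d. state, regularity is the exact condition for a computable capacity region, and (1)–(2) then describe that region. More state information can move a model across this boundary in either direction. The negative result concerns all finite channels of a given architecture. Particular subclasses, such as Gaussian channels or channels with fixed small alphabets, may still have explicit solutions.

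## Appendix

We use the telescoping form of the Csiszár sum identity [18]. For any $Y^n,S^n,G$,
$$H(Y^n|G)-H(S^n|G)=\sum_i\big[H(Y_i|G,S^{i-1},Y_{i+1}^n)-H(S_i|G,S^{i-1},Y_{i+1}^n)\big].\tag{8}$$

### A. Proof of Proposition 1

Put $\phi_1=H(Y|V,T_0,T,Q)-H(S|V,T_0,T,Q)$, and define $\phi_2$ by adding $U$ to both conditions. The brackets in (1) and (2) equal
$$\phi_1-\phi_2\qquad\text{and}\qquad H(Y|T_{\mathcal M_c\setminus\mathcal J},Q)-H(S)-\phi_2.$$

For each $q$, replace the law of each $T_j$, $j\in\mathcal M_c$, by the empirical law of $n_0$ independent samples, and keep all other conditional laws. The resulting average of any $[0,1]$-valued function of $T$ is unbiased. One sample affects it by at most $1/n_0$, so its variance is at most $|\mathcal M_c|/n_0$ by the Efron–Stein inequality.

Apply this to the bounded contributions of $t$ to $\phi_1$ and $\phi_2$, to $P(y|t,q)$ with $t_{\mathcal M_c\setminus\mathcal J}$ fixed, and to $H(Y|t_{\mathcal M_c\setminus\mathcal J},q)$. By uniform continuity of entropy, the expected total change in the bounds is below $\epsilon$ for a computable $n_0$. Some sample attains this.

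Now apply Carathéodory's theorem four times:

1. Reduce $Q$, preserving the $2^{|\mathcal M_c|}+1$ brackets.
2. Given $(q,t)$, reduce $T_0$, preserving the law of $Y$ and $\phi_1,\phi_2$.
3. Given $(q,t,t_0)$, reduce $V$, preserving the law of $(S,X_1,\dots,X_K)$ and $\phi_1,\phi_2$.
4. Given $(q,t,t_0,v)$, reduce $U$ in the same way.

Each step keeps the law in $\mathcal P$. Changing the bounds by $\epsilon$ changes the maximum of $\sum_j\lambda_jR_j$ by at most $\epsilon\sum_j\lambda_j$. A finite grid search therefore approximates this maximum. ∎

### B. Proof of Theorem 1

*1) Direct part.* By the covering and conditional typicality lemmas [18], encoding succeeds and the true codewords are typical with the output, with probability tending to one. Let $I_*$ and $I_{\mathcal J}$ be the first mutual informations in (1) and (2), and let $\delta$ be the typicality slack. Condition on the states, the outputs and all codewords examined by the encoders. The other codewords keep their generating laws, independently across blocks.

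Suppose a candidate is wrong in $\mathcal M_c$ exactly on $\mathcal J\ne\emptyset$. It is typical in each block with probability at most $2^{-n(I_{\mathcal J}-\delta)}$. The union bound vanishes if
$$R_{\mathcal J}+R_p+\hat R+R'<I_{\mathcal J}-\delta.$$

Suppose only $w_p$ is wrong. The probability for block $i$ is at most $2^{-n(I_*-\delta)}$ if the candidate's $z_{i-1}$ is correct, and at most $2^{-n(I_\emptyset-\delta)}$ otherwise. The union bound is at most
$$2^{n\hat R}\,2^{nB(R_p+R'+\delta)}\big(2^{-nI_*}+2^{n(\hat R-I_\emptyset)}\big)^B.$$
It vanishes if $R_p+R'+\hat R/B+\delta<\min(I_*,I_\emptyset-\hat R)$.

Only messages of positive rate can be wrong, so only constraints with a positive left side are needed. These become strict when the rates are multiplied by $1-\epsilon$. Take $B$ large, $\delta$ small, and $\hat R,R'$ close to their lower limits.

*2) Converse part.* We follow [6, Lemma 1]. Let $Q$ be an independent uniform time index, and set
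$$T_j=W_j,\qquad T_0=S^{Q-1},\qquad V=Y_{Q+1}^n,\qquad U=W_{\mathcal M_p}.$$
Take the channel variables at time $Q$. This law lies in $\mathcal P$. By (8),
$$H(Y^n|W_{\mathcal M_c})=n(H(S)+\phi_1),\qquad H(Y^n|W_{\mathcal M})=n(H(S)+\phi_2).$$
Also $H(Y^n|W_{\mathcal M_c\setminus\mathcal J})\le nH(Y|T_{\mathcal M_c\setminus\mathcal J},Q)$. Fano's inequality gives
$$n(R_{\mathcal J}+R_p)\le H(Y^n|W_{\mathcal M_c\setminus\mathcal J})-H(Y^n|W_{\mathcal M})+n\epsilon_n,$$
with $\epsilon_n\to0$. Hence (1) and (2) hold up to $\epsilon_n$, and the rate tuple lies in $\mathcal C$. ∎

### C. Proof of Lemma 1

For the lower bound, take $X_0^n$ uniform and independent of everything else. Then
$$I(X_0^n,X_1^n;Y^n)\ge np+H(\Phi^n)-H(\Phi^n,\Psi^n|X_1^n).$$
Repeating the helper's map on successive blocks gives a memoryless channel, to which the ordinary coding theorem applies.

For the upper bound, let $Y_0=X_0+\Gamma\Psi$. Every code satisfies
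$$I(W;Y^n)\le np+H(\Phi^n)-H(\Phi^n,Y_0^n|W,\Gamma^n)\le np+F_n+H(\Psi^n|Y_0^n,W,\Gamma^n).$$
Put $\alpha=(1+\log|\mathcal S|)/p$, and assume $\alpha\le1/2$. Fix the message and the true state sequence. Another state sequence whose $\Psi^n$ differs in at least $\alpha n$ places yields the same $Y_0^n$ with probability at most $2^{-p\alpha n}$.

Thus, except with probability $2^{-n}$, every consistent state sequence gives $\Psi^n$ to within $\alpha n$ errors. The last entropy is therefore at most $n(h_2(\alpha)+\alpha\log|\mathrm{range}\,\Psi|)+O(1)$. Apply Fano's inequality, and note that $\alpha\to0$ as $p\to\infty$. ∎

### D. Extraction of an Action

From now on $\Theta=S^n$, and symbols such as $\omega,x,T,P$ denote whole blocks. Put
$$N=nJ,\quad t=nM,\quad c=2\log|\Omega|+1,\quad D=(\omega,\omega',x,x'),\quad\Xi=(\Theta,\omega,\omega').$$
A *coupling* is a joint law of $(\Theta,D,\tilde D)$ in which both $(\Theta,D)$ and $(\Theta,\tilde D)$ have the given law. It is *tied* if $\tilde\Xi=\Xi$.

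We use two published results.

- **Marton's inequality** [19]. If $H(x|\Xi)\ge N-nc$, one can adjoin a uniform string $y$, independent of $\Xi$, with $\mathbb E\Delta(x,y)\le N\sqrt{c/J}$.
- **The Friedgut–Kalai–Naor theorem** [20]. A Boolean function with Fourier weight $\delta$ above degree one agrees, outside a set of measure $O(\delta)$, with a constant, a coordinate or a negated coordinate. The implied constant is absolute.

In the setting of Marton's inequality, draw $D^\circ$ from the conditional law of $D$ given $\Xi$, with $y$ replaced by $\bar y$. This *antipodal copy* is tied to $D$ and satisfies
$$\mathbb E\Delta(x^\circ,\bar x)\le2N\sqrt{c/J}.\tag{9}$$
It can be added to any coupling, conditionally independently of $\tilde D$ given $(\Theta,D)$. The same construction works with $\Theta$ in place of $\Xi$ and any constant in place of $c$, and then the copy need not be tied.

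**Lemma 2.** Suppose the test has a gap. There are $\ell$, $\eta$, $\epsilon>0$ and $r_0$ such that, for $r\ge r_0$ and any $n$, no law of $(\Theta,D)$ satisfies all of the following:

- **(H1)** $H(\omega,\omega'|\Theta)\ge n(\ell-1)$.
- **(H2)** $H(x|\Xi)\ge N-nc$.
- **(H3)** $\mathbb E|\Delta_a(x,\tilde x)-\Delta_{a'}(x',\tilde x')|\le\epsilon N$ in every tied coupling.
- **(H4)** $\mathbb E\Delta(x',\tilde x')\le2\,\mathbb E\Delta(x,\tilde x)+(2\eta+\epsilon)N$ in every coupling.

**Proof:** Assume (H1)–(H4). Here $o(N)$ refers to $\epsilon\to0$ and $r\to\infty$, with the test, $\ell$ and $\eta$ fixed, uniformly in $n$.

*Step 1: a matching of links.* Adjoin $y$ using (H2). Let $\tilde y$ be any string that is also uniform given $\Xi$. Draw $D$ and $\tilde D$ independently from their conditional laws given $(\Xi,y)$ and $(\Xi,\tilde y)$. By (H3),
$$\mathbb E|\Delta_a(y,\tilde y)-\Delta_{a'}(x',\tilde x')|=o(N).\tag{10}$$

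For fixed $\Xi$, put $\psi_j(y)=\mathbb E[(-1)^{x'_j}|\Xi,y]$ and $\delta_j=1-\sum_{|I|\le1}\hat\psi_j(I)^2$. If $\tilde y$ is a $\rho$-correlated version of $y$, then $x'_j\ne\tilde x'_j$ with probability
$$p_j(\rho)=\tfrac12\Big(1-\sum_I\rho^{|I|}\hat\psi_j(I)^2\Big).$$
The Fourier weight of $\psi_j$ above degree one is at most $\delta_j$, so $p_j(\frac12)-\frac12p_j(0)\ge\delta_j/8$. The same combination vanishes for a coordinate of $y$. Hence (10) gives $\mathbb E\sum_j\delta_j=o(N)$.

Now $\delta_j$ is the mean square distance from $(-1)^{x'_j}$ to the affine part of $\psi_j$. The sign of that affine part is at least as close to it. Applying [20] to this sign, we find that, except with probability $O(\delta_j)$, the bit $x'_j$ equals a constant or $y_{i(j)}$ plus a constant.

In (10), let $\tilde y$ be $y$ flipped on a set depending on $\Xi$. Use first the set where $a_i>\sum_{j:i(j)=i}a'_j$, and then its complement. We obtain
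$$\mathbb E\sum_i\Big|a_i-\sum_{j:i(j)=i}a'_j\Big|=o(N).$$
The terms are integers, and the sum of any two weights exceeds any single weight. So a zero term corresponds to exactly one $j$, with $a'_j=a_i$. Extend these pairs to a bijection $\Pi_\Xi$ of the $N$ links. For all but $o(N)$ links $j$ on average, $a'_j=a_{\Pi_\Xi(j)}$, and $x'_j$ equals $y_{\Pi_\Xi(j)}$ plus a constant determined by $\Xi$.

*Step 2: removing the dependence on the tables.* Draw $D,\tilde D$ independently given $(\Theta,y)$. Then $\Xi,\tilde\Xi,y$ are independent given $\Theta$, and $\mathbb E\Delta(x,\tilde x)=o(N)$. Distinct coordinates of $y$ disagree with probability $1/2$. So (H4) shows that $\Pi_\Xi$ and $\Pi_{\tilde\Xi}$ differ on at most $4\eta N+o(N)$ links on average.

For each value of $\Theta$, fix the best value of $\tilde\Xi$. For small $\epsilon$ and large $r$, this gives a bijection $\Pi$, depending only on $\Theta$, with
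$$\mathbb E\,\#\{j:a'_j\ne a_{\Pi(j)}\}\le5\eta N.$$

*Step 3: an action.* Fix $\Theta$ and a type $s$. The positive links of type $s$ that $\Pi$ sends to links of the same type and sign form a bipartite multigraph on two copies of $[1:n]$, of degree at most $r$. Every other positive link of type $s$ has a mismatched weight.

Complete the graph to an $r$-regular one and split it into $r$ perfect matchings. The matching with the fewest expected table mismatches is a permutation $\pi_s$, depending only on $\Theta$, with
$$\mathbb E\,\#\{v:f'_s(\omega'_v)\ne f_s(\omega_{\pi_sv})\}\le5\eta N/r=10(d+1)\eta n.$$

Put $\sigma_s=\pi_s\pi_0^{-1}$. Then (6) holds at $v$ whenever the tables of types $0$ and $s$ both match at $\pi_0^{-1}v$. Apply (6) letter by letter along each reduced word, reading it backwards for inverse generators. It follows that
$$\omega'_{\pi_0^{-1}v}=\omega_v,\qquad\omega_v(w)=\omega_{\sigma_wv}(e)\quad(w\in\mathcal B)\tag{11}$$
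for all $v$ outside an exceptional set of expected size at most $c_1\eta n$. The constant $c_1$ depends only on the test.

*Step 4: few collisions.* Choose $\eta$ so that $2c_1\eta\log|\Omega|\le1$. Given $\Theta$ and the identifiers $\kappa=(\kappa(\omega_v))_v$, we can describe $(\omega,\omega')$ by the $n$ colors, the exceptional set and the exceptional values. With (H1), this gives
$$H(\kappa|\Theta)\ge n(\ell-c_2),\qquad c_2=3+\log(2L+1).$$

For $w\in\mathcal F$, let $\mathcal E_w$ be the set of $v$ such that $\sigma_wv\ne v$ but these two points have the same identifier. Given $\Theta$ and $\mathcal E_w$, at most $n-|\mathcal E_w|/2$ identifiers are free. Therefore
$$n(\ell-c_2)\le n+\ell\big(n-\tfrac12\mathbb E|\mathcal E_w|\big),$$
that is, $\mathbb E|\mathcal E_w|\le2(c_2+1)n/\ell$.

A point that satisfies (11) and lies in no $\mathcal E_w$ passes the test, because $\omega_v\in\Omega$. Some value of $\Theta$ thus gives an action with failing fraction at most $c_1\eta+2L(c_2+1)/\ell$. Choosing first $\ell$ and then $\eta$ makes this smaller than $\gamma_0$, a contradiction. ∎

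We will verify (H3) and (H4) with the next lemma. Note first that if $D$ selects $q$ of the uniform bits of $\Theta$, their entropy given a value of $D$ of probability $\pi$ is at least $q-\log(1/\pi)$. On average, the loss is at most $H(D)$.

**Lemma 3.** Let $Z,Z'$ be arrays with $q$-bit entries, both determined by $\Theta$, with $Z$ uniform. Let $D$ determine two sets $A_1,A_2$ of $t$ positions each. In every coupling,
$$\mathbb E\big(|A_2\cap\tilde A_2|-|A_1\cap\tilde A_1|\big)^+\le\frac2q\big[H(Z_{A_1}|Z'_{A_2},D)+H(D)\big].$$

**Proof:** Condition on a value of $(D,\tilde D)$ of probability $\pi$. Under this conditioning,
$$q|A_1\cup\tilde A_1|-\log\tfrac1\pi\le H(Z_{A_1\cup\tilde A_1})\le q|A_2\cup\tilde A_2|+H(Z_{A_1}|Z'_{A_2})+H(Z_{\tilde A_1}|Z'_{\tilde A_2}).$$
Each union has size $2t$ minus that of the corresponding intersection. Rearrange, take positive parts and average. ∎

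For the selections of Section IV-B,
$$|A\cap\tilde A|=\sum_i\min(a_i,\tilde a_i)\mathbf 1\{x_i=\tilde x_i\}.\tag{12}$$
In a tied coupling this equals $t-\Delta_a(x,\tilde x)$. The same holds for $A'$.

### E. Converse Part of Proposition 2

It suffices to treat a causal sender and a noncausal helper. Take $\ell,\eta,\epsilon$ from Lemma 2, and then choose $r$, $m$, $b$ large, in this order. Suppose $F^*\ge\ell+m$. Take a code with $F_n\ge n(\ell+m-\delta)$, where $\delta\le1/2$ is chosen last. We verify (H1)–(H4).

*1) The sender ignores the current state.* Given $(W,S^{i-1})$, the input $u_i$ is a function of $S_i$. For any such function, the event $\{\Psi_i=(u,z)\}$, with $u=(\omega,\nu)$, is contained in the set
$$\{(h,Z):Z_{A(\omega,h(u))}=z\},$$
which has probability $2^{-Mb}$. So $\Psi_i$ has entropy at least $Mb$, with equality only if each nonempty event is the whole of its set.

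Two such sets with $u\ne\tilde u$ always intersect. Indeed, if $h(u)$ is all zeros and $h(\tilde u)$ is all ones, the selected positions are disjoint. Equality therefore forces the function to be constant. There are finitely many functions, so every nonconstant one gives entropy at least $Mb+\gamma$, for some $\gamma>0$ depending only on the core.

Since $(W,S^{i-1})$ determines $\Psi^{i-1}$, and $H(\Phi)\le n(\ell+m+Mb)$, we have
$$nMb\le\sum_iH(\Psi_i|W,S^{i-1})\le H(\Psi|W)\le H(\Phi,\Psi|W)\le n(Mb+\delta).$$
Thus the functions are nonconstant with average probability at most $\delta/\gamma$. We also obtain
$$H(P|\Psi,W)\le n\delta,\qquad H(P)\ge n(Mb-\delta).\tag{13}$$

*2) The string $x$ is nearly uniform given $\Theta$.* By (5),
$$H(\kappa,\nu,P|\Theta)\ge n(\ell+m-\delta).\tag{14}$$
Since $(\Theta,\omega',x')$ determines $P$, this gives $H(u|\Theta)\ge n(\log|\Sigma|-J-c)$.

Let $\hat u_i$ be the value of the sender's function at a fixed reference state, and put $\hat x_i=h_i(\hat u_i)$. By part 1 and Fano's inequality, replacing $u,x$ by $\hat u,\hat x$ changes the entropies per letter by an amount that vanishes with $\delta$.

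Let $\mu$ be the conditional law of $\hat u_i$ given $(\hat u^{i-1},S^{i-1})$. The states $S_i^n$ are independent of $(\hat u^i,S^{i-1})$. Hence, for small $\delta$, the average entropy of $\mu$ is at least $\log|\Sigma|-J-c-1$.

Let $q$ be the $\mu$-probability that $\mu(\hat u_i)>2^{-m/2}$. Then $H(\mu)\le1+\log|\Sigma|-qm/2$, so the average of $q$ is at most $2(J+c+2)/m$. Two distinct arguments collide under $h_i$ with probability $2^{-J}$. By Jensen's inequality, under $\mu$,
$$H(h_i(\hat u_i)|h_i)\ge-\mathbb E\log\big(\mu(\hat u_i)+2^{-J}\big)\ge J-\log(1+2^{J-m/2})-q(J+1).$$
Since $H(\hat x|\Theta)\ge\sum_iH(\hat x_i|\hat u^{i-1},S^{i-1},h_i)$, we conclude that
$$H(x|\Theta)\ge N-nc',\tag{15}$$
where $c'$ is arbitrarily small for large $m$ and small $\delta$. This implies (H2).

*3) Overlaps.* The pair $(P,T)$ is a function of $(\Theta,D)$, and $I(W;\Theta|D)\le H(D)$. By (13),
$$H(P|T,D)\le H(P|T,D,W)+H(D)\le n(\delta+m)+H(D).$$
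Using $H(T|D)\le nMb$ and (13) again,
$$H(T|P,D)\le n(m+2\delta)+2H(D).$$
Since $H(D)\le n(2J+c)$, Lemma 3 shows that in every coupling
$$\mathbb E\big(|A'\cap\tilde A'|-|A\cap\tilde A|\big)^+=O(n/b),\tag{16}$$
with a constant independent of $b$.

*4) Conditions (H4) and (H1).* Add to any coupling an antipodal copy obtained from (15). Put $\zeta=2\sqrt{c'/J}$. The ratio of any two weights is at most $2$. By (12) and (16), $x'$ agrees with $x'^\circ$ in at most $2\zeta N+O(n/b)$ places on average. For $\tilde x'$, the bound is larger by $2\mathbb E\Delta(x,\tilde x)$. Wherever $x'$ and $\tilde x'$ differ, one of them agrees with $x'^\circ$. Hence
$$\mathbb E\Delta(x',\tilde x')\le2\mathbb E\Delta(x,\tilde x)+4\zeta N+O(n/b),$$
which gives (H4).

Apply this bound to two copies that are independent given $(\Theta,x)$. As $J$ was fixed before $m$ and $b$, the bitwise Fano inequality gives $H(x'|\Theta,x)\le n/2$. Since $(\Theta,\omega,\nu)$ determines $x$, (14) yields
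$$n(\ell+m-\delta)\le H(\omega,\omega'|\Theta)+nm+n/2.$$
This proves (H1).

*5) Condition (H3).* In a tied coupling, (16) bounds the expected positive part of $\Delta_a(x,\tilde x)-\Delta_{a'}(x',\tilde x')$. Add a tied antipodal copy. The three pairwise weighted distances of three binary strings sum to at most $2t$. Using this and (16),
$$\begin{aligned}\mathbb E\Delta_{a'}(x',\tilde x')&\le2t-\mathbb E\Delta_a(x,x^\circ)-\mathbb E\Delta_a(\tilde x,x^\circ)+O(n/b)\\&\le\mathbb E\Delta_a(x,\tilde x)+2\mathbb E\Delta_a(x^\circ,\bar x)+O(n/b).\end{aligned}$$
With (9), these two estimates give (H3) for large $r$ and $b$. This contradicts Lemma 2. ∎

### F. Converse Part of Proposition 3

We need a hashing bound that tolerates arbitrary offsets and matrices that depend on the data.

**Lemma 4.** Let $k\ge1$ be an integer. For $i\in[1:t]$, let $Z_i\in\mathbb F_2^{kb}$, $U_i\in\mathbb F_2^b$ and $G_i\in\mathbb F_2^{b\times kb}$ be jointly distributed with $V$. Put $Q_i=U_i+G_iZ_i$ and $\beta=tkb^2-H(G|Z,U,V)$. Then
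$$H(Q|G,V)\ge\tfrac1kH(Z|V)-2\beta-2t.$$

**Proof:** First let $t=1$ and let $V$ be constant. Write $\mu$ for the law of $(Z,U)$, and put $\lambda(g,q)=\mu\{(z,u):u+gz=q\}$. Then $H(Z,U|G,Q)\le\mathbb E\log[\lambda(G,Q)/\mu(Z,U)]$, so
$$H(G,Q)\ge kb^2-\beta-\mathbb E\log\lambda(G,Q).$$
If $G$ were uniform and independent, $\lambda(G,Q)/(\mu(Z)+2^{-b})$ would have mean at most one. The true law has divergence $\beta$ from that product law. The variational formula for divergence gives
$$\mathbb E\log\lambda(G,Q)\le\beta+\mathbb E\log(\mu(Z)+2^{-b}).$$
With $\iota=-\log\mu(Z)$, we have $-\log(\mu(Z)+2^{-b})\ge\frac1k\min(\iota,kb)-1$. Also $\mathbb E(\iota-kb)^+\le1$, because $Z$ takes at most $2^{kb}$ values. Therefore
$$H(G,Q)-kb^2\ge\tfrac1kH(Z)-2\beta-2.\tag{17}$$

In general, put $V_i=(V,G^{i-1},Q^{i-1},Z_{i+1}^t)$ and
$$H_0=H(G,Q|V)-tkb^2,\qquad H_1=\sum_iH(G_i,Q_i|V_i)-tkb^2\le H_0.$$
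By (8) in reverse order, $\sum_iH(Z_i|V_i)=H_1-H_0+H(Z|V)$. The deficiencies $kb^2-H(G_i|Z_i,U_i,V_i)$ sum to at most $\beta$. Summing (17) conditionally on $V_i$ gives
$$H_1\ge\tfrac1k\big(H_1-H_0+H(Z|V)\big)-2\beta-2t.$$
The claim follows from $H_1\le H_0\le H(Q|G,V)$. ∎

Now let both encoders be noncausal. Take $\ell,\eta,\epsilon$ from Lemma 2, and then choose $r$ and $b$ large, in this order. Suppose a code has $F_n\ge n(\ell+J+g-1)$. Constants in $O(\cdot)$ below are independent of $b$ and of the code.

*1) Conditions (H1) and (H2).* Since $(\Theta,\omega,\omega',x,G)$ determines $\Phi$, (5) gives
$$H(\omega,\omega',x,G|\Theta)-I(W;\Theta|\Phi)-H(\Psi|\Phi,W)\ge n(\ell+J+g-1).$$
Bounding the components of the first entropy by their alphabet sizes gives (H1) and (H2). As $H(D)=O(n)$, it also shows that each of
$$ng-H(G|\Theta,D),\quad I(\Theta;G|D),\quad I(W;\Theta|\Phi,D),\quad H(\Psi|\Phi,W)\tag{18}$$
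is $O(n)$.

Let $\hat Z$ be the restriction of $Z$ to the units active under $\omega'$. Let $\hat Z',\hat E$ be the restrictions of $Z',E$ to the units active under $\omega$. These three arrays, like $P$ and $T$, are functions of $(\Theta,D)$. Moreover, $(\Psi,\hat Z',D)$ determines $\hat E$. The last two bounds in (18) thus give
$$H(T|P,Q,G,D)=O(n),\qquad H(\hat E|\hat Z',Q,G,D)=O(n).\tag{19}$$

*2) The string $P$ alone nearly determines $T$.* Put $\xi=H(T|P,D)$. We have $H(\hat Z|D)\ge8bt-O(n)$ and $H(P,T|D)\le4bt+\xi$. So the unselected half of $\hat Z$ has entropy at least $4bt-\xi-O(n)$ given $(P,T,D)$.

Apply Lemma 4 with $k=4$ to this half. The selected half is absorbed in the offsets, and $V$ consists of $(P,T,D)$ and all remaining entries of $G$. By (18),
$$H(Q|P,T,G,D)\ge bt-\xi/4-O(n).$$
By (18), (19) and $H(Q)\le bt$,
$$\xi\le I(T;Q|P,G,D)+O(n)\le\xi/4+O(n).$$
Hence $H(T|P,D)=O(n)$. Since $H(T|D)\ge4bt-O(n)$, we also have $H(P|T,D)=O(n)$.

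Lemma 3 now shows that in every coupling
$$\mathbb E\big(|A\cap\tilde A|-|A'\cap\tilde A'|\big)^+=O(n/b).\tag{20}$$
By (12) and the range of the weights, $\mathbb E\Delta(x',\tilde x')\le\mathbb E\Delta(x,\tilde x)+2\eta N+O(n/b)$. This proves (H4).

*3) Antipodal copies remain antipodal.* Take a tied antipodal copy and put $\alpha=8a_0\mathbb E\Delta(x^\circ,\bar x)$. By (9), $\alpha/N\to0$ as $r\to\infty$. The strings $P,P^\circ$ contain all of $\hat Z'$, except on links where $x=x^\circ$. By part 2,
$$H(\hat Z'|T,T^\circ,D,D^\circ)\le b\alpha+O(n).\tag{21}$$
In particular, $H(\hat Z'|Z,D)\le b\alpha+O(n)$. Since $(Z,E)$ is uniform,
$$H(\hat E|\hat Z',D)\ge bt-b\alpha-O(n).$$
Together with (18), (19) and $H(Q)\le bt$, this gives
$$H(Q|\hat E,\hat Z',G,D)\le b\alpha+O(n).$$

Lemma 4 with $k=8$, and (18), yield $H(\hat Z|\hat E,\hat Z',D)\le8b\alpha+O(n)$. But $H(\hat Z,\hat E|D)\ge9bt-O(n)$ and $H(\hat E|D)\le bt$. Hence
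$$H(\hat Z'|D)\ge8bt-8b\alpha-O(n).$$
On the other hand, (21) gives
$$H(\hat Z'|D)\le4b\big(t+\mathbb E\Delta_{a'}(x',x'^\circ)\big)+b\alpha+O(n).$$
Comparing the two bounds,
$$\mathbb E\Delta_{a'}(x',x'^\circ)\ge t-3\alpha-O(n/b).\tag{22}$$

*4) Condition (H3).* In a tied coupling, (20) bounds the expected positive part of $\Delta_{a'}(x',\tilde x')-\Delta_a(x,\tilde x)$. Add a tied antipodal copy. The triangle inequality, (20) and (22) give
$$\mathbb E\Delta_{a'}(x',\tilde x')\ge t-\mathbb E\Delta_a(\tilde x,x^\circ)-3\alpha-O(n/b)\ge\mathbb E\Delta_a(x,\tilde x)-4\alpha-O(n/b).$$
These two estimates give (H3) for large $r$ and $b$, which contradicts Lemma 2. Hence $F^*\le F_0-1$. ∎
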